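\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\Fun}{\operatorname{\mathsf{Fun}}}
\newcommand{\Map}{\operatorname{\mathsf{Map}}}
\newcommand{\Mon}{\operatorname{\mathsf{Mon}}}
\newcommand{\CMon}{\operatorname{\mathsf{CMon}}}
\newcommand{\CGrp}{\operatorname{\mathsf{CGrp}}}
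\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Commutative theories and infinite loop spaces]{Commutative Lawvere theories, infinite loop spaces, and the Eckmann--Hilton argument without units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for commutative Lawvere $\infty$-theories. Either the equations of the theory can be solved by projections and a constant, so that every nonempty space is a model, or every connected model is an infinite loop space and the pointed connected models are exactly the connected modules over a ring spectrum. The theory is not assumed to have units or to come from an operad. As a consequence, Segal's $K$-theory of symmetric monoidal categories extends to every lax commutative Lawvere $(\infty,2)$-theory of the second kind. We then drop commutativity and determine all theories whose Kronecker powers stabilize on simply connected spaces: the only obstructions are multilinear maps of abelian groups. The tool for this is an Eckmann--Hilton theorem for Lawvere $\infty$-theories, which contains the one of Schlank and Yanovski for reduced $\infty$-operads and also applies to structures without units.
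\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An algebraic theory is commutative if each of its operations is a homomorphism. Commutative monoids, modules over a commutative ring, convex spaces and medial quasigroups are examples. For structures on categories or on homotopy types, the interchange law becomes additional data. Hyland and Power \cite{HP02} described these data for $2$-monads, and Perutka \cite{Per26} describes them for a Lawvere $2$-theory as a multiplication on the theory itself. The programme of \cite{Per26} is to trace the good properties of symmetric monoidal categories back to the commutativity of their theory. It is carried out there for internal homs and for a part of Fox's theorem.

Symmetric monoidal categories have a deeper property, on which algebraic $K$-theory rests \cite{Seg74}.

\smallskip
\textbf{Segal's theorem.} \textit{A symmetric monoidal category determines a connective spectrum. If the category is connected, its classifying space is the infinite loop space of that spectrum.}
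\smallskip

It is not evident that commutativity is responsible for this. The proof uses the unit and the associativity of the tensor product, and the statement fails for some commutative theories, such as the theory of pointed objects. Our first goal is to show that every failure is caused by that one example.

A commutative theory $\T$ is a retract of each of its Kronecker powers $\T^{\otimes n}$, whose models carry $n$ commuting $\T$-structures. This suggests a second question, which makes sense for every theory. The stabilization hypothesis of Baez and Dolan \cite{BD95}, now a theorem \cite[\S5.1]{HA}, says that sufficiently many commuting monoid structures on a truncated object amount to an $E_\infty$-structure. Which other algebraic structures have such a stabilizing effect? Our second goal is a necessary and sufficient condition.

\section*{Main results}

By a \emph{theory} we mean a Lawvere $(\infty,1)$-theory. Its homotopy category $h\T$ is an ordinary Lawvere theory.

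\subsection{Commutativity and infinite loop spaces}
A \emph{commutativity} on $\T$ is a functor $\T\times\T\to\T$ which preserves finite products in each variable and has the generating object as a unit (Def.~\ref{def:comm}). We do not ask it to be associative or symmetric. The dividing line in our theorem is a notion of W.~Taylor \cite{Tay00,Tay14}.

\smallskip
\textbf{Definition.} A theory is \emph{undemanding} if it admits a morphism to the theory of pointed objects. In other words, the equations of $h\T$ can be satisfied by interpreting each operation as a projection or as a fixed constant. Otherwise the theory is \emph{demanding}.
\smallskip

The models of any theory $\T$ in spectra are the modules over a connective ring spectrum $R_\T$. We write $\Mod_{R_\T}^{\ge j}$ for the modules with homotopy groups in degrees $\ge j$.

\smallskip
\textbf{Theorem A.} (dichotomy) (Thm.~\ref{thm:dichotomy}) \textit{For a theory $\T$ with a commutativity, the following are equivalent:
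\begin{enumerate}
\item $\T$ is demanding;
\item some nonempty space admits no structure of a $\T$-model;
\item the underlying space of every connected $\T$-model is an infinite loop space;
\item $\Omega^\infty$ is an equivalence from $\Mod_{R_\T}^{\ge1}$ to the $\infty$-category of pointed connected $\T$-models;
\item $\Omega^\infty$ is a fully faithful functor from $\Mod_{R_\T}^{\ge0}$ to pointed $\T$-models.
\end{enumerate}}

Thus a commutative theory which excludes a single nonempty homotopy type is already an infinite loop space machine. Condition (1) depends only on $h\T$, and it is a finite check if $h\T$ is finitely presented.

\begin{remark}
If $\T$ has a unital binary operation, a commutativity makes it semiadditive. Theorem A then reduces to Segal's recognition principle and the theory of semiadditive $\infty$-categories developed by Gepner, Groth and Nikolaus \cite{GGN15} and by Berman \cite{Ber20}. The ring spectrum $R_\T$ is due to Schwede \cite{Sch01}, who showed that it describes the stabilization of the category of models. The content of (4) is that connected models need no stabilization. For theories without units, the closest results we know are Taylor's. He determined the varieties whose topological algebras have abelian fundamental groups \cite{Tay77}, and he showed that many particular finite complexes satisfy only undemanding equations \cite{Tay00}.
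\end{remark}

For a Lawvere $(\infty,2)$-theory $\T$, let $|\T|$ be the theory obtained by inverting all $2$-cells. An \emph{internal algebra} in a model $X$ is a lax homomorphism $*\to X$ \cite{Per26}.

\smallskip
\textbf{Theorem B.} (Segal's theorem for $2$-theories) (Thm.~\ref{thm:twodim}) \textit{Let $\T$ be a Lawvere $(\infty,2)$-theory with a strict, lax or colax commutativity in the sense of \cite{Per26}. If $|\T|$ is undemanding, every nonempty $\infty$-category underlies a $\T$-model. Otherwise the classifying space of every connected $\T$-model in $\Cat_\infty$ is an infinite loop space. In this case a model $X$ with an internal algebra has a $K$-theory spectrum, whose formation preserves finite products and whose infinite loop space is $|X|$ when $X$ is connected.}

\subsection{The Eckmann--Hilton argument without units}
An $n$-ary operation $t$ of $h\T$ is a \emph{Taylor operation} if $t(x,\dots,x)=x$ and if for every $k\le n$ it satisfies an equation
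\[
t(u_1,\dots,u_n)=t(v_1,\dots,v_n),\qquad u_i,v_i\in\{x,y\},\quad u_k=x,\quad v_k=y.
\]
Midpoints, majority operations and the operation $xy^{-1}z$ are examples. We call a pointed theory \emph{$d$-special} if the map from the coproduct to the product of any two finitely generated free models is $d$-connected (Def.~\ref{def:special}). The theory of monoids is $(-1)$-special.

\smallskip
\textbf{Theorem C.} (Eckmann--Hilton for theories) (Thm.~\ref{thm:EH}, Cor.~\ref{cor:BD}) \textit{Let $d,k\ge-1$ and let $\U$ be a $d$-special theory.
\begin{enumerate}
\item If $\T$ is $k$-special, then $\U\otimes\T$ is $(d+k+2)$-special.
\item If $\T$ has a Taylor operation, then $\U\otimes\T$ is $(d+1)$-special.
\end{enumerate}
In particular, suppose that a monoid in an $(n,1)$-category carries $n$ further structures, commuting with the monoid structure and with each other, each of which has a Taylor operation. Then the monoid is canonically an $E_\infty$-monoid.}

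\begin{remark}
For theories of reduced $\infty$-operads, part (1) is the Eckmann--Hilton theorem of Schlank and Yanovski \cite{SY19}. The idea of working with the map from the coproduct to the product is theirs. Liu \cite{Liu24} and Stewart \cite{Ste25} have extended their theorem in other directions, within the setting of operads. The lowest case of part (2) is essentially the algebraic core of \cite{Tay77}.
\end{remark}

A \emph{multilinear $\T$-map} is a map $M_1\times\dots\times M_r\to N$ with $r\ge2$, between $\T$-models in abelian groups, which is additive in each variable and preserves the operations of $\T$.

\smallskip
\textbf{Theorem D.} (stabilization criterion) (Thm.~\ref{thm:criterion}) \textit{For an arbitrary theory $\T$, exactly one of the following holds.
\begin{enumerate}
\item Every multilinear $\T$-map is zero. Then for all $n$, every pointed, simply connected, $(n+2)$-truncated model of $\T^{\otimes n}$ is in a unique way the infinite loop space of a model in connective spectra.
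\item There is a nonzero multilinear $\T$-map, say in $r$ variables. Then for all $n$, the theory $\T^{\otimes n}$ has a pointed, simply connected, $(2r-1)$-truncated model which is not even an $H$-space.
\end{enumerate}}

Theorem \ref{thm:criterion} also gives the exact condition for all pointed connected $n$-truncated models of $\T^{\otimes n}$ to deloop in this way, for every $n$.

\subsection{Other results}
For a theory with a commutativity, all components of all models are infinite loop spaces if and only if there is a Taylor operation (Cor.~\ref{cor:components}). We also treat the \emph{idempotent} theories, those with $\T\simeq\T\otimes\T$. This is the condition under which the comonad in the Fox theorem of \cite{Per26} is shown to be idempotent.

\smallskip
\textbf{Corollary E.} (idempotent theories) (Cor.~\ref{cor:idem}) \textit{The $\infty$-category of pointed connected models of an idempotent theory is either trivial, or that of pointed connected spaces, or that of connected modules over $\mathbb S[P^{-1}]$, where $\mathbb S$ is the sphere spectrum and $P$ is a set of primes.}

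\section*{Conventions and notation}

We write $\Spc$, $\Spc_*$ and $\Sp$ for spaces, pointed spaces and spectra. A superscript such as $\ge j$ or $[j,k]$ restricts the degrees of the homotopy groups. Connected spaces are nonempty. A map is $d$-connected or $d$-truncated if all its fibres are. For models, these words refer to the underlying spaces.

The objects of a theory $\T$ are written as natural numbers, and $\T(n)=\Map(n,1)$. We write $\Mod(\T,\C)$ for the finite product preserving functors $\T\to\C$. A \emph{pointed model} is a model in $\Spc_*$. Models in sets, groups and abelian groups are called $\T$-sets, $\T$-groups and $\T$-abelian groups; they depend only on $h\T$. We use the following standard facts.

\begin{itemize}
\item[(F1)] $\Mod(\T,\Spc)$ is presentable and is generated under sifted colimits by the free models $F(n)$, whose underlying spaces are the $\T(n)$. Limits, sifted colimits and truncations are computed on underlying spaces \cite[\S5.5.8]{HTT}.
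\item[(F2)] There is a Kronecker product of theories, with $\Mod(\U\otimes\T,\C)\simeq\Mod(\U,\Mod(\T,\C))$. For presentable $\C$ we have $\Mod(\T,\C)\simeq\Mod(\T,\Spc)\otimes\C$ \cite[\S3]{Ber20}.
\item[(F3)] An $\infty$-category $\C$ with finite products is semiadditive if and only if $h\C$ is, if and only if $\CMon(\C)\to\C$ is an equivalence. In this case $\Mon(\C)\simeq\C$ as well. The $\infty$-category $\CMon(\C)$ is always semiadditive and $\CGrp(\C)$ is always additive, and $\CGrp(\C)\simeq\C$ for additive $\C$. Product preserving functors $\C\to\C'$ form a semiadditive $\infty$-category if $\C$ or $\C'$ is semiadditive, and likewise for additive. See \cite[\S2]{GGN15} and \cite[\S2.4.3]{HA}.
\item[(F4)] Looping identifies $\Spc_*^{\ge j}$ with grouplike $E_j$-spaces, and $\Sp^{\ge0}$ with $\CGrp(\Spc)$ \cite[\S5.2.6]{HA}. Grouplike $E_j$-spaces are the models of a theory $\G_j$ \cite[Thm.~B.7]{GGN15}.
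\item[(F5)] In an $\infty$-category of space-valued functors, the space of lifts of a pointwise $d$-connected map against a pointwise $m$-truncated map is $(m-d-2)$-truncated for $m\ge d$ \cite[Prop.~4.2.8]{SY19}. In particular it is contractible for $m=d$.
\end{itemize}

We record one consequence of (F3) and (F4). For $1\le j\le k\le\infty$ we have
\[
\CMon\bigl(\Mod(\T,\Spc_*^{[j,k]})\bigr)\simeq\Mod(\T,\Sp^{[j,k]}),
\]
and therefore:
\begin{itemize}
\item[(F6)] $\Omega^\infty\colon\Mod(\T,\Sp^{[j,k]})\to\Mod(\T,\Spc_*^{[j,k]})$ is an equivalence if and only if its target is semiadditive.
\end{itemize}

\section{Prelude: sets and groups}

This section contains the elementary algebra behind our theorems. Throughout, $\T$ is an ordinary Lawvere theory.

\subsection{Characters}
Let $\T_*$ be obtained from $\T$ by adjoining a constant $0$ and the equations $t(0,\dots,0)=0$. Every $n$-ary operation of $\T_*$ has the form $t(x_1,\dots,x_n,0)$ with $t\in\T(n+1)$. Let $M=\T_*(1)$ be the monoid of unary operations. If $\T$ is commutative, so are $\T_*$ and $M$.

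For $t\in\T_*(n)$ and $A\subset\{1,\dots,n\}$, define $t_A\in M$ by substituting $x$ in the positions belonging to $A$ and $0$ elsewhere. Put $t_i=t_{\{i\}}$. A \emph{triple} is an element of $M^3$ of the form
\[
(a,b,d)=\bigl(m(x,0),\,m(0,x),\,m(x,x)\bigr),\qquad m\in\T_*(2).
\]

\begin{definition}
A \emph{character} of $\T$ is a homomorphism $\chi$ from $M$ to the multiplicative monoid $\{0,1\}\subset\Z$ such that $\chi(d)=\chi(a)+\chi(b)$ in $\Z$ for every triple $(a,b,d)$.
\end{definition}

\begin{lemma}\label{lem:character}
A theory with a character is undemanding.
\end{lemma}

\begin{proof}
For disjoint $A$ and $B$, the elements $t_A,t_B,t_{A\cup B}$ form a triple. Hence $\chi(t_A)=\sum_{i\in A}\chi(t_i)$, and at most one $\chi(t_i)$ is nonzero. Assign to $t$ the linear form $\sum_i\chi(t_i)x_i$, which is a variable or $0$. This assignment preserves projections.

Let $s=t(u^1,\dots,u^n)$ and fix an index $j$. The operation $r=t(u^1_j(x_1),\dots,u^n_j(x_n))$ has $r_i=t_iu^i_j$ and $r_{\{1,\dots,n\}}=s_j$. Thus $\chi(s_j)=\sum_i\chi(t_i)\chi(u^i_j)$, so the assignment preserves composition.
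\end{proof}

\subsection{Groups over a commutative theory}
For commutative $\T$, let $\Lambda$ be the quotient of the commutative ring $\Z[M]$ by the relations $d=a+b$, one for each triple. A $\T$-abelian group is a $\T_*$-model, and hence a $\Lambda$-module with $t(x_1,\dots,x_n)=\sum_it_ix_i$. Homomorphisms are $\Lambda$-linear.

\begin{lemma}\label{lem:support}
If $\T$ is commutative and demanding, the elements $t_1t_2$ with $t\in\T(3)$ generate the unit ideal of $\Lambda$. Hence a $\Lambda$-module $N$ with $N[(t_1t_2)^{-1}]=0$ for all such $t$ is zero.
\end{lemma}

\begin{proof}
These elements are the products $ab$ coming from triples. Suppose they all lie in a maximal ideal $\mathfrak m$. Put $\chi(u)=0$ for $u\in\mathfrak m$ and $\chi(u)=1$ otherwise. This is multiplicative. In each triple $d=a+b$ and one of $a,b$ lies in $\mathfrak m$, so $\chi$ is a character. This contradicts Lemma \ref{lem:character}.
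\end{proof}

A model in spaces need not have a point fixed by the operations, so the theory acts on its fundamental group only up to conjugation. Let $\mathbf{Out}$ be the category of groups and conjugacy classes of homomorphisms. Direct products are products in $\mathbf{Out}$, and the trivial group is a zero object. A $\T$-model in $\mathbf{Out}$ is therefore a $\T_*$-model.

\begin{proposition}\label{prop:outer}
If $\T$ is commutative and demanding, every $\T$-model in $\mathbf{Out}$ is an abelian group.
\end{proposition}

\begin{proof}
Suppose that $G$ is a model containing a commutator $g\ne1$. We construct a character.

Call a normal subgroup $N$ \emph{invariant} if $u(N)\subset N$ for all $u\in M$. Since $t(x_1,\dots,x_n)$ is a product of conjugates of the $t_i(x_i)$, we then have $t(N^n)\subset N$, so $G/N$ is again a model. Divide by an invariant subgroup which is maximal among those not containing $g$. We may thus assume that every nontrivial invariant subgroup contains $g$. The kernel of any $u\in M$ is invariant, because $M$ is commutative. So $u$ is injective if and only if $u(g)\ne1$.

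Let $Z\ne G$ be the centre. Put $\chi(u)=1$ if $u$ is injective and $u(G)Z=G$, and $\chi(u)=0$ otherwise. This does not depend on the homomorphism representing $u$, and $\chi(1)=1$. If $\chi(u)=1$, then $u(Z)\subset Z$. Hence $\chi(u)=\chi(v)=1$ implies $\chi(uv)=1$. The converse follows from $uv=vu$, so $\chi$ is multiplicative.

Let $(a,b,d)$ be a triple. Choosing a homomorphism $G\times G\to G$ which represents the binary operation, we obtain representatives with $[a(G),b(G)]=1$ and $d(x)=a(x)b(x)$.

Suppose $\chi(a)=1$. Then $b(G)\subset Z$, so $b(g)=1$ and $\chi(b)=0$. Also $d(g)=a(g)\ne1$ and $d(G)Z=a(G)Z=G$, so $\chi(d)=1$. The case $\chi(b)=1$ is symmetric.

Suppose $\chi(d)=1$. Then $G=a(G)b(G)Z$, so $a(G)$ and $b(G)$ are normal. As $d(g)\ne1$, one of $a,b$ is injective, say $a$. The subgroup $a(b(G))$ is conjugate to $b(a(G))$, so it lies in $a(G)\cap b(G)$, which is abelian. By injectivity $b(G)$ is abelian, and hence central. Therefore $G=a(G)Z$ and $\chi(a)=1$.

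In all cases $\chi(d)=\chi(a)+\chi(b)$. This contradicts Lemma \ref{lem:character}.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $\T$ be commutative and demanding, and let $X$ be a connected $\T$-model in $h\Spc$. Then $X$ is simple: $\pi_1X$ is abelian and acts trivially on all $\pi_nX$.
\end{corollary}

\begin{proof}
For $n\ge2$, the assignment $X\mapsto\pi_nX\rtimes\pi_1X$ is a product preserving functor from the unbased homotopy category of connected spaces to $\mathbf{Out}$. So these groups are abelian.
\end{proof}

\subsection{Taylor operations}
From now on $\T$ need not be commutative. A \emph{unital $\T$-magma} is a $\T$-set $X$ with a submodel $\{0\}$ and a homomorphism $+\colon X\times X\to X$ such that $x+0=x=0+x$. The next proof is a variant of the calculation by which Taylor \cite{Tay77} shows that fundamental groups are abelian.

\begin{lemma}\label{lem:taylor}
Let $\T$ have a Taylor operation and let $X,Y$ be unital $\T$-magmas. Then $X\times Y$ is generated as a $\T$-set by $X\times\{0\}$ and $\{0\}\times Y$.
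\end{lemma}

\begin{proof}
Let $t$ be an $n$-ary Taylor operation and fix $k$. Putting $y=0$ in the $k$-th equation gives $t_A=t_B$ for some $A,B$ with $k\in A\setminus B$. Let $A'$ be the complement of $A$. Every element $x$ of a unital $\T$-magma then satisfies
\begin{equation}\label{eq:taylor}
x=t_A(x)+t_{A'}(x)=t_B(x)+t_{A'}(x)=t(x_1,\dots,x_n),
\end{equation}
where $x_k=0$ and $x_i\in\{0,x,x+x\}$ for all $i$.

Let $E$ be the submodel generated by the two axes. Put $X_k=t(X^k\times\{0\}^{n-k})$. This set contains $0$ and is closed under $+$, and $X_0=\{0\}$, $X_n=X$. We show $X_k\times Y\subset E$ by induction on $k$.

An element of $X_k\times Y$ has the form $(x+t_k(z),y)$ with $x\in X_{k-1}$ and $z\in X$. Expand $x$ and $y$ as in \eqref{eq:taylor}. Our element is then the value of $t$ on the pair $(z,0)$ in position $k$ and the pairs $(x_i,y_i)\in X_{k-1}\times Y$ in the other positions. All of these pairs lie in $E$.
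\end{proof}

\subsection{Multilinear maps}
In a $\T$-abelian group we always have $t(x_1,\dots,x_n)=\sum_it_ix_i$. Expanding both sides of the homomorphism condition shows that a multi-additive map $w$ is a multilinear $\T$-map if and only if, for every operation $t$,
\begin{equation}\label{eq:multi}
w(t_{i_1}x_1,\dots,t_{i_r}x_r)=
\begin{cases}
t_i\,w(x_1,\dots,x_r)&\text{if }i_1=\dots=i_r=i,\\
0&\text{if the indices are not all equal.}
\end{cases}
\end{equation}

\begin{example}\label{ex:multi}
If $\T$ is undemanding, the multiplication of $\Z$ is a nonzero multilinear $\T$-map. Some demanding theories have one as well. For the theory of a bijection $X\cong X\times X$, take the componentwise multiplication of $\Z^{\mathbb N}$.

If $\T$ has a Taylor operation, Lemma \ref{lem:taylor} shows that multilinear $\T$-maps and commutator maps of $\T$-groups are trivial, since they are trivial on the axes. The same conclusions hold if $\T$ is commutative and demanding. For commutators this is Proposition \ref{prop:outer}. For multilinear maps it follows from Lemma \ref{lem:support}, because \eqref{eq:multi} gives $t_1t_2w(x_1,x_2,\dots)=w(t_1t_2x_1,t_2t_1x_2,\dots)=0$.
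\end{example}

\begin{lemma}\label{lem:powers}
If there is a nonzero multilinear $\T$-map in $r$ variables, then for every $n$ there is a nonzero multilinear $\T^{\otimes n}$-map in $r$ variables.
\end{lemma}

\begin{proof}
Let $A$ be the free $\T$-abelian group on one generator $e$. Let $w\colon A^r\to V$ be the universal multilinear $\T$-map, constructed by generators and relations. By hypothesis $v=w(e,\dots,e)\ne0$.

By universality, every value of $w$ is the image of $v$ under an endomorphism of $V$. Hence a subgroup of $V$ which contains $v$ and is preserved by all additive endomorphisms is equal to $V$. If $mv=0$ for some $m>0$, it follows that $mV=0$. Then $pV\ne V$ for some prime $p$, and so $v\notin pV$. If $v$ has infinite order, it is nonzero in $V\otimes\Q$. In either case $v$ survives tensoring with some field, and therefore $v^{\otimes n}\ne0$ in $V^{\otimes n}$.

The groups $A^{\otimes n}$ and $V^{\otimes n}$ carry $n$ commuting $\T$-structures. The equations \eqref{eq:multi} are multi-additive, so $w^{\otimes n}$ satisfies them for each of these structures.
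\end{proof}

\section{Higher theories and commutativity}

We now return to $(\infty,1)$-theories. The following is the \emph{magmal} commutativity of \cite[\S3]{Per26}. Every $E_1$-algebra for the Kronecker product provides one.

\begin{definition}\label{def:comm}
A \emph{commutativity} on $\T$ is a functor $\mu\colon\T\times\T\to\T$ preserving finite products in each variable, with equivalences $\mu(1,-)\simeq\mathrm{id}\simeq\mu(-,1)$ whose components at $1$ agree up to homotopy.
\end{definition}

The functors $\mu(m,-)$ and $\mu(-,n)$ are the $m$-th and $n$-th power functors, and the projections identify $\mu(m,n)$ with $mn$. So the functoriality of $\mu$ implies that $h\T$ is commutative. We write $\Lambda$ for the ring attached to $h\T$ in Section 1.

For $X\in\Mod(\T,\C)$ we have $X\circ\mu(n,-)\simeq X^n$. Hence each $t\in\T(n)$ defines a morphism of models
\[
\tilde t\colon X^n\to X.
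\]
It is natural in $X$ and compatible with product preserving functors $\C\to\C'$. These morphisms make $X$ a $\T$-model in $\Mod(\T,\C)$; this is the lifting functor of \cite{Per26}. For morphisms $f_1,\dots,f_n\colon Y\to X$ we write $\tilde t(f_1,\dots,f_n)\colon Y\to X$ for the evident composite.

\begin{example}
An ordinary commutative theory has a commutativity. The theories of commutative semigroups and of medial quandles are undemanding. The theories of commutative monoids, convex spaces and medial quasigroups are demanding.

For a connective $E_\infty$-ring $A$, the theory of connective $A$-modules has a commutativity. It restricts to the preimage of any subtheory of the theory of $\pi_0A$-modules. For instance, take $A=\mathbb S[1/2]$ and the operations whose classes in $\Z[1/2]^n$ are convex combinations. This demanding theory is not truncated and has no constants.
\end{example}

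For any theory, the forgetful functor $\Mod(\T,\Sp)\to\Sp$ is conservative and preserves limits and colimits. It is therefore monadic for a monad $R_\T\otimes-$, where $R_\T$ is an $E_1$-ring. Connective covers preserve products, so the free model $R_\T$ is a retract of its connective cover and is itself connective. We write
\[
K\colon\Mod(\T,\Spc_*)\rightleftarrows\Mod(\T,\Sp^{\ge0})=\Mod_{R_\T}^{\ge0}\ \colon\Omega^\infty
\]
for the functor induced by $\Omega^\infty$ and its left adjoint.

Let $\Phi\colon\Spc_*\to\Mod(\T,\Spc_*)$ be the free functor. If $Y$ is $j$-connected, so is $\Phi(Y)$, because the space of maps from $\Phi(Y)$ to any $j$-truncated pointed model is contractible.

\section{Semantics of commutativity: the dichotomy}

\subsection{Coproducts of connected models}
In this subsection, $\T$ is a demanding theory with a commutativity, and $\mathcal M=\Mod(\T,\Spc)$. By Corollary \ref{cor:simple}, every connected model is simple, so its homotopy groups are functorial without a choice of base point. The morphisms $\tilde t$ make them $\Lambda$-modules, and morphisms of models induce $\Lambda$-linear maps.

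For a connected model $B$, let $\mathcal R_B$ be the $\infty$-category of connected models $E$ equipped with morphisms $B\to E\to B$ composing to the identity. It is a full subcategory of $(\mathcal M_{/B})_*$.

\begin{proposition}\label{prop:retractive}
The $\infty$-category $\mathcal R_B$ is semiadditive.
\end{proposition}

\begin{proof}
The object $B$ is a zero object. Write $\eps\colon E\to B\to E$ for the zero endomorphism of $E$. It splits $\pi_nE=\pi_nB\oplus\bar\pi_nE$ and acts as the projection onto the first summand.

Let $E,E'\in\mathcal R_B$. Their fibres over $B$ are connected. So $V=E\times_BE'$ is connected, and $\bar\pi_nV=\bar\pi_nE\oplus\bar\pi_nE'$. The pushout $W=E\sqcup_BE'$ in $\mathcal M$ is connected because $\pi_0$ is a left adjoint from $\mathcal M$ to $\T$-sets. Thus $V$ and $W$ are the product and coproduct in $\mathcal R_B$, and the canonical map $\phi\colon W\to V$ is surjective on homotopy groups. Let $N\subset\bar\pi_nW$ be its kernel in degree $n$. By Lemma \ref{lem:support}, it suffices to show that $N[(t_1t_2)^{-1}]=0$ for each $t\in\T(3)$. Fix $t$ and put $\delta=t_1+t_2+t_3\in\Lambda$.

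We first realize this localization by a functor which preserves pushouts. Let $\mathcal N=\Fun(B\mathbb N,\mathcal M)$ be the $\infty$-category of models equipped with an endomorphism $\eps$. Zero endomorphisms define a functor $\mathcal R_B\to\mathcal N$. The formula
\[
c=\tilde t(1,\eps,\eps)\circ\tilde t(\eps,1,\eps)
\]
defines a natural endomorphism of the forgetful functor $\mathcal N\to\mathcal M$. Let $L\colon\mathcal N\to\mathcal M$ be the sequential colimit of its iterates. Like the forgetful functor, $L$ preserves pushouts.

For an object $E$ of $\mathcal R_B$, the model $LE$ is connected, and $c$ acts on $\pi_nB\oplus\bar\pi_nE$ as $\delta^2\oplus t_1t_2$. Hence
\begin{equation}\label{eq:telescope}
\pi_nLE=(\pi_nB)[\delta^{-1}]\oplus(\bar\pi_nE)[(t_1t_2)^{-1}].
\end{equation}
All the spaces involved are simple, so \eqref{eq:telescope} is natural for all morphisms of $\mathcal N$ between such objects.

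Let $Q$ be the coproduct square in $\mathcal R_B$, with corners $B,E,E',W$. It has endomorphisms $e$, $e'$ and $\eps$ whose components on $(E,E')$ are $(1,\eps)$, $(\eps,1)$ and $(\eps,\eps)$, respectively. Regard $Q$ as a pushout square in $\mathcal N$. Since $\tilde t$ is a natural transformation, we can form the endomorphism
\[
\theta=\tilde t(e,e',\eps)\colon Q\to Q
\]
of squares in $\mathcal N$. On the homotopy groups of $B$, $E$ and $E'$ it acts as $\delta$, $\delta\oplus t_1$ and $\delta\oplus t_2$. By \eqref{eq:telescope}, $L\theta$ is an equivalence at these three corners. It is therefore an equivalence at $W$.

On $W$, each of $e,e',\eps$ factors through $\phi$, so $\theta$ annihilates $N$. Thus the automorphism $\pi_nL\theta$ of $\pi_nLW$ annihilates the submodule $N[(t_1t_2)^{-1}]$, which must be zero.
\end{proof}

For disconnected models, the same comparison holds after applying $K$.

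\begin{proposition}\label{prop:K}
The functor $K$ preserves finite products, and its right adjoint $\Omega^\infty$ is fully faithful.
\end{proposition}

\begin{proof}
Fix $t\in\T(3)$. Then $a=\tilde t(1,0,0)$ and $b=\tilde t(0,1,0)$ are natural endomorphisms of the identity, both on $\Mod(\T,\Spc_*)$ and on $\Mod(\T,\Sp^{\ge0})$. By naturality, $ab\simeq ba$ on every object. The functor $\Omega^\infty$ preserves $a$ and $b$. Naturality of $a$ with respect to the unit $X\to\Omega^\infty KX$ then gives $K(a_X)\simeq a_{KX}$, and similarly for $b$. So $K(ab)$ acts on $\pi_nKX$ as multiplication by $t_1t_2\in\Lambda$.

Let $X,Y$ be pointed models. Write $i,i'$ for the inclusions into their coproduct $X\vee Y$ and $p,p'$ for the projections from $X\times Y$. Let $\phi\colon X\vee Y\to X\times Y$ be the canonical map, and put
\[
\psi=\tilde t(ibp,\ i'ap',\ 0)\colon X\times Y\to X\vee Y.
\]
Then $\psi\phi i\simeq iab$ and $\psi\phi i'\simeq i'ba$, so $\psi\phi\simeq ab$. Likewise $p\phi\psi\simeq abp$ and $p'\phi\psi\simeq bap'$, so $\phi\psi\simeq ab$. Hence $t_1t_2$ annihilates the kernel and cokernel of $\pi_nK\phi$. This holds for every $t$, so $K\phi$ is an equivalence by Lemma \ref{lem:support}. As $K$ preserves coproducts and has additive target, it preserves finite products.

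The adjunction therefore induces an adjunction between commutative group objects on the two sides. Its right adjoint is an equivalence, since $\CGrp(\Sp^{\ge0})\to\CGrp(\Spc_*)$ is one. So its counit is invertible. Every object of $\Mod(\T,\Sp^{\ge0})$ underlies a commutative group object, and hence $K\Omega^\infty\to\mathrm{id}$ is invertible.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:dichotomy}
For a theory $\T$ with a commutativity, conditions (1)--(5) of Theorem A are equivalent.
\end{theorem}

\begin{proof}
Let $\T$ be demanding and let $B$ be a connected model. The diagonal and the first projection make $B\times B$ an object of $\mathcal R_B$. By Proposition \ref{prop:retractive} and (F3), it is a commutative monoid there. Taking the fibre over a point of $B$ is a product preserving functor $\mathcal R_B\to\Spc$, and it sends $B\times B$ to $B$. So $B$ is a connected $E_\infty$-space, and hence an infinite loop space. This proves (3).

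Condition (2) follows, because $S^1\vee S^1$ is not an infinite loop space. Condition (4) follows from Proposition \ref{prop:retractive} for $B=*$ and from (F6). Condition (5) is Proposition \ref{prop:K}.

If $\T$ is undemanding, a morphism to the theory of pointed objects makes every pointed space a pointed $\T$-model and every pointed map a morphism. So (2) fails, and $S^1\vee S^1$ violates (3) and (4). The squaring map of the discrete model $\Z$ violates (5).
\end{proof}

We obtain general forms of Segal's delooping by suspension and of the Dold--Thom theorem \cite{DT58}.

\begin{corollary}
Let $\T$ be a demanding theory with a commutativity. For every pointed model $X$ and every pointed connected space $Y$ there are natural equivalences
\[
\Omega^\infty KX\simeq\Omega\Sigma X,\qquad \Phi(Y)\simeq\Omega^\infty(R_\T\otimes\Sigma^\infty Y),
\]
where $\Sigma X$ is the suspension in pointed models. In particular, $Y\mapsto\pi_*\Phi(Y)$ is a homology theory on connected spaces.
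\end{corollary}

\begin{proof}
By (4) and (5), the unit of $K\dashv\Omega^\infty$ is an equivalence on connected pointed models. Apply this to $\Sigma X$ and to $\Phi(Y)$, using $K\Sigma X\simeq\Sigma KX$ and $K\Phi(Y)\simeq R_\T\otimes\Sigma^\infty Y$.
\end{proof}

\begin{remark}
The commutativity of $h\T$ alone would not suffice. The theory of $E_2$-spaces is demanding and has a commutative homotopy category. Its connected models form the $\infty$-category $\Spc_*^{\ge3}$, which is not semiadditive.
\end{remark}

\begin{corollary}\label{cor:components}
Let $\T$ have a commutativity. Every component of every model in spaces is an infinite loop space if and only if $\T$ has a Taylor operation.
\end{corollary}

\begin{proof}
Let $\T'$ be the subtheory of $\T$ consisting of the components of operations with $t(x,\dots,x)\simeq x$. Under the identification $\mu(m,n)\simeq mn$, a morphism $\mu(\alpha,\beta)$ is a composite of permutations and of powers of $\alpha$ and $\beta$. So the commutativity restricts to $\T'$. Each component of a $\T$-model is a connected $\T'$-model. A Taylor operation lies in $\T'$ and can be neither a projection nor a constant, so it makes $\T'$ demanding. Theorem \ref{thm:dichotomy} applies.

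Conversely, Taylor \cite{Tay77} proved that a variety without a Taylor operation has a topological algebra whose fundamental group at some base point is nonabelian. Apply this to $h\T$.
\end{proof}

\subsection{Two-dimensional theories}
Let $\T$ be a Lawvere $(\infty,2)$-theory and let $w$ be strict, lax or colax. A $w$-commutativity \cite{Per26} is a monoid structure $\mu\colon\T\otimes_{s,w}\T\to\T$ for a marked Gray tensor product, with unit $1$, which preserves products in each variable. We use only $\mu$ and its unit equivalences.

Let $|\T|$ be the image of $\T$ under the left adjoint to the inclusion of $(\infty,1)$-categories into $(\infty,2)$-categories. Its mapping spaces are the classifying spaces of the hom-categories of $\T$, so it is a theory. In $h|\T|$, two operations are identified if they are joined by a zigzag of $2$-cells.

\begin{theorem}\label{thm:twodim}
Let $\T$ have a $w$-commutativity. If $|\T|$ is undemanding, every nonempty $\infty$-category underlies a $\T$-model. If $|\T|$ is demanding, then:
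\begin{enumerate}
\item the classifying space of every connected $\T$-model in $\Cat_\infty$ is an infinite loop space;
\item a model $X$ with an internal algebra $A$ determines a connective $R_{|\T|}$-module $K(X,A)$, compatibly with finite products, and a map $|X|\to\Omega^\infty K(X,A)$ which is an equivalence if $X$ is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first claim, restrict along the composite of $\T\to|\T|$ with a morphism to the theory of pointed objects.

Compose $\mu$ with $\T\to|\T|$ and curry. This gives a functor from $\T$ to the $(\infty,2)$-category of functors $\T\to|\T|$ and $w$-natural transformations. All $2$-cells of $|\T|$ are invertible, so the target is the $(\infty,1)$-category $\Fun(|\T|,|\T|)$. We therefore obtain a functor $|\T|\times|\T|\to|\T|$. It inherits the unit equivalences and preserves products in each variable, so it is a commutativity on $|\T|$.

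The classifying space functor $\Cat_\infty\to\Spc$ is a product preserving functor of $(\infty,2)$-categories. It turns a $\T$-model $X$ into a $|\T|$-model $|X|$ in spaces, and a lax homomorphism into a morphism of models. In particular, $A$ makes $|X|$ a pointed model. Put $K(X,A)=K(|X|)$ and apply Theorem \ref{thm:dichotomy} and Proposition \ref{prop:K}.
\end{proof}

For the theory of symmetric monoidal categories, $R_{|\T|}=\mathbb S$ and $K$ is group completion, so we recover Segal's $K$-theory.

\subsection{Idempotent theories}
A theory is \emph{idempotent} if the two canonical morphisms $\T\to\T\otimes\T$ are equivalences. It is then a commutative algebra for the Kronecker product \cite[Prop.~4.8.2.9]{HA}, and so has a commutativity.

\begin{corollary}\label{cor:idem}
Let $\T$ be idempotent. Either the forgetful functor $\Mod(\T,\Spc_*)\to\Spc_*$ is an equivalence, or $\Mod(\T,\Spc_*^{\ge1})\simeq\Mod_R^{\ge1}$, where $R=0$ or $R=\mathbb S[P^{-1}]$ for a set of primes $P$.
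\end{corollary}

\begin{proof}
The functor $\Mod(\T,\C)\to\C$ is an equivalence whenever $\C$ is an $\infty$-category of $\T$-models. It is then also an equivalence for every retract of such a $\C$ by product preserving functors. If $\T$ is undemanding, $\Spc_*$ is such a retract of $\Mod(\T,\Spc_*)$.

If $\T$ is demanding, it remains by Theorem \ref{thm:dichotomy} to identify $R=R_\T$. By (F2), $R\to R\otimes R$ is an equivalence. So for a prime field $k$, the algebra $H_*(R;k)$ is $k$ or $0$. Let $P$ be the set of primes with $H_*(R;\mathbb F_p)=0$. As $R$ is connective, these primes are invertible in $R$. The unit $\mathbb S[P^{-1}]\to R$ is an isomorphism on mod $p$ homology for every $p$, so its cofibre is rational.

If $H_*(R;\Q)=\Q$, the cofibre is zero. If $H_*(R;\Q)=0$, the cofibre is $\Sigma H\Q$, and the boundary map $\Q\to\Z[P^{-1}]$ is a rational isomorphism. Such a map is bijective, so $\pi_0R=0$ and $R=0$.
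\end{proof}

\section{The Eckmann--Hilton argument for theories}

We now drop commutativity and study Kronecker products of arbitrary theories.

\subsection{Special theories}
A theory $\U$ is \emph{pointed} if $\U(0)\simeq*$, that is, if $\Mod(\U,\Spc)$ has a zero object. Then $\U\otimes\T$ is pointed for every $\T$.

\begin{definition}\label{def:special}
Let $d\ge-1$. A pointed theory is \emph{$d$-special} if the canonical maps
\[
F(p+q)=F(p)\vee F(q)\longrightarrow F(p)\times F(q)
\]
are $d$-connected for all $p$ and $q$. We call these maps the \emph{Segal maps}.
\end{definition}

Taking $p=q=1$ shows that a $(-1)$-special theory has an operation $m$ with $m(x,0)\simeq x\simeq m(0,x)$. Conversely, given such an $m$, applying it to the two inclusions gives a section of each Segal map on underlying spaces.

\begin{example}\label{ex:operads}
Let $\mathcal O$ be a reduced $\infty$-operad. The Segal maps of its theory have the same fibres as the maps $\mathcal O(k+l)\to\mathcal O(k)\times\mathcal O(l)$, which have sections if $\mathcal O(2)\ne\emptyset$. Hence the theory is $d$-special if and only if all $\mathcal O(n)$ are $d$-connected.
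\end{example}

\begin{lemma}\label{lem:special}
For a pointed theory $\U$ and $d\ge0$, the following are equivalent:
\begin{enumerate}
\item $\U$ is $d$-special;
\item $\Mod(\U,\C)$ is semiadditive for every $\C$ with finite products and $d$-truncated mapping spaces;
\item $\Mod(\U,\Spc^{\le d})$ is semiadditive.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) holds, then $\U$ becomes semiadditive after $d$-truncating its mapping spaces, and (F3) gives (2). Condition (3) is a case of (2).

Assume (3). Truncation preserves products and coproducts of models, so the Segal maps become equivalences after $d$-truncation. In particular, they are surjective on $\pi_0$, and so they have sections. They are thus also surjective on $\pi_{d+1}$ at every base point, and hence $d$-connected.
\end{proof}

\subsection{The argument}
Let $\U$ be $d$-special, let $\T$ be any theory, and let $k\ge-1$. Put
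\[
\mathcal E=\Mod(\U\otimes\T,\Spc^{\le d+k+2}).
\]
View $Z\in\mathcal E$ as a $\T$-model in $\U$-models. For a $\U$-model $Q$, the space $[Q,Z]$ of morphisms of $\U$-models is then a pointed $\T$-model. For a finitely generated free $\U$-model $P$, we have natural morphisms of pointed $\T$-models
\begin{equation}\label{eq:EH}
[P,Z]\vee[P,Z]\xrightarrow{\ \iota\ }[P\times P,Z]\xrightarrow{\ \rho\ }[P,Z]\times[P,Z].
\end{equation}
Here $\iota$ is induced by the two projections, and $\rho$ is restriction along the Segal map $P\vee P\to P\times P$. The composite $\rho\iota$ is the canonical map from the coproduct to the product. By (F5), the map $\rho$ is $k$-truncated.

\begin{proposition}\label{prop:EH}
Suppose that $\rho\iota$ is $k$-connected for all $P$ and $Z$, or that $\rho$ is an equivalence for all $P$ and $Z$. Then $\U\otimes\T$ is $(d+k+2)$-special.
\end{proposition}

\begin{proof}
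The finitely generated free models form the $\infty$-category $\U^{op}$, so \eqref{eq:EH} is a diagram of functors $\mathcal E\times\U\times\T\to\Spc$. There is a natural transformation
\[
s\colon[P,Z]\times[P,Z]\to[P\times P,Z]\qquad\text{with}\quad s\rho\iota\simeq\iota.
\]
In the first case, it is the lift of $\rho\iota$ against $\rho$ given by (F5), in the square whose other two sides are $\iota$ and the identity. In the second case, take $s=\rho^{-1}$.

Compose $s$ with restriction along the diagonal of $P$. The result is a natural map $[P,Z]\times[P,Z]\to[P,Z]$ which restricts to the identity on both axes. By the Yoneda lemma, the functor $P\mapsto[P,Z]$ is $Z$ itself. So every object of the pointed $\infty$-category $\mathcal E$ has a natural unital multiplication $m_Z\colon Z\times Z\to Z$.

A classical argument now shows that $h\mathcal E$ is semiadditive. Let $i,i'$ be the inclusions of $X,Y$ into $X\times Y$. Any pair $f\colon X\to Z$, $g\colon Y\to Z$ is the restriction of $m_Z(f\times g)$. Naturality with respect to the projections gives $m_{X\times Y}(i\times i')=1$. Hence any $h\colon X\times Y\to Z$ equals $m_Z(hi\times hi')$ and is determined by its restrictions. We conclude by (F3) and Lemma \ref{lem:special}.
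\end{proof}

\begin{theorem}\label{thm:EH}
Let $\U$ be $d$-special.
\begin{enumerate}
\item If $\T$ is $k$-special, then $\U\otimes\T$ is $(d+k+2)$-special.
\item If $\T$ has a Taylor operation, then $\U\otimes\T$ is $(d+1)$-special.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The functors $X\vee Y$ and $X\times Y$ of $\T$-models preserve sifted colimits in each variable, and $k$-connected maps of spaces are closed under colimits. By (F1), $X\vee Y\to X\times Y$ is $k$-connected for all $\T$-models $X,Y$. So Proposition \ref{prop:EH} applies.

(2) Take $k=-1$. A unital binary operation of $\U$ makes $\pi_0[F(p),Z]=(\pi_0Z)^p$ a unital $\T$-magma. The image of $\pi_0(\rho\iota)$ is a sub-$\T$-set containing both axes. By Lemma \ref{lem:taylor} it is everything, so $\rho\iota$ is $(-1)$-connected.
\end{proof}

Passing from operads to theories takes the Boardman--Vogt product to the Kronecker product \cite[\S3]{Ber20}. By Example \ref{ex:operads}, part (1) therefore contains the connectivity bound of \cite{SY19} for reduced operads with binary operations.

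\begin{corollary}\label{cor:BD}
Let $\C$ be an $\infty$-category with finite products. The forgetful functor
\[
\Mod(\T,\CMon(\C))\to\Mod(\T,\Mon(\C))
\]
is an equivalence in each of the following cases:
\begin{enumerate}
\item $\T=\T_1\otimes\dots\otimes\T_n$ with $n\ge1$, each $\T_i$ has a Taylor operation, and the mapping spaces of $\C$ are $(n-1)$-truncated;
\item $\T$ has a Taylor operation and a commutativity.
\end{enumerate}
\end{corollary}

\begin{proof}
By (F3), the source is semiadditive and the functor becomes an equivalence after applying $\CMon$. So it suffices to show that the target is semiadditive. Let $\U$ be the theory of monoids, which is $(-1)$-special.

In case (1), $\U\otimes\T$ is $(n-1)$-special by Theorem \ref{thm:EH}, and Lemma \ref{lem:special} applies. In case (2), the commutativity induces a retraction $\T\otimes\T\to\T$. So $\U\otimes\T$ is a retract of $\U\otimes\T^{\otimes n}$ for every $n\ge1$. Its Segal maps are therefore equivalences, and (F3) applies.
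\end{proof}

For example, case (2) with $\C=\Cat_\infty$ says that a monoidal $\infty$-category on which $\T$ acts by strong monoidal functors is symmetric monoidal. The range in case (1) is sharp. For $\T_i=\G_1$ and $\C=\Spc^{\le n}$, the target is $\Spc_*^{[n+1,2n+1]}$, which has nonzero Whitehead products.

\section{Which theories stabilize?}

\begin{theorem}\label{thm:criterion}
For any theory $\T$, the following are equivalent:
\begin{enumerate}
\item every multilinear $\T$-map is zero;
\item for all $n\ge0$, the functor $\Omega^\infty\colon\Mod(\T^{\otimes n},\Sp^{[2,n+2]})\to\Mod(\T^{\otimes n},\Spc_*^{[2,n+2]})$ is an equivalence;
\item for every $k$ there is an $n$ such that every model of $\T^{\otimes n}$ in $\Spc_*^{[2,k]}$ is an $H$-space.
\end{enumerate}
If there is a nonzero multilinear $\T$-map in $r$ variables, then (3) fails for $k=2r-1$.

Moreover, $\Omega^\infty\colon\Mod(\T^{\otimes n},\Sp^{[1,n]})\to\Mod(\T^{\otimes n},\Spc_*^{[1,n]})$ is an equivalence for all $n\ge1$ if and only if (1) holds and every $\T$-group is abelian.
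\end{theorem}

The idea is that the first obstruction to semiadditivity is a natural operation on homotopy groups. Being natural, it commutes with any further $\T$-structure. We show that it is also polynomial, so that its leading term is a multilinear $\T$-map.

\subsection{The first obstruction}
Assume (1). Let $j=2$, or let $j=1$ and assume also that every $\T$-group is abelian. Fix $n$ with $d=n+j-2\ge0$ and put $\U=\G_j\otimes\T^{\otimes n}$. In this subsection we suppose that $\U$ is $d$-special, and we prove that $\U\otimes\T$ is $(d+1)$-special.

By (F4), $\Omega^j$ identifies $\Mod(\T^{\otimes n},\Spc_*^{\ge j})$ with $\Mod(\U,\Spc)$. The free models are $F(p)=\Omega^j\Phi(\bigvee_pS^j)$, where $\Phi$ is now the free functor for pointed $\T^{\otimes n}$-models. Every object of $\Mod(\T^{\otimes n},\Spc_*^{\ge j})$ is a simple space. This is clear for $j=2$. For $j=1$ we have $n\ge1$, and the groups $\pi_i\rtimes\pi_1$ are $\T$-groups, hence abelian. In particular, $\pi_0$ of a $\U$-model is naturally an abelian group.

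For a finitely generated free $\U$-model $P$, put
\[
W(P)=\ker\bigl(\pi_{d+1}(P\vee P)\to\pi_{d+1}(P\times P)\bigr).
\]
We study this functor using the cross effects and deviations of Eilenberg and Mac Lane \cite{EML54}.

\begin{lemma}\label{lem:poly}
If $r>d+j+2$, an element of $W(P^{\vee r})$ annihilated by all $r$ projections $P^{\vee r}\to P^{\vee(r-1)}$ is zero.
\end{lemma}

\begin{proof}
For a pointed space $Y$, let $C(Y)$ be the cofibre of the map induced on integral chains by $\Phi(Y\vee Y)\to\Phi(Y)\times\Phi(Y)$. For $Y=\bigvee_pS^j$, this map of spaces is bijective on $\pi_i$ for $i\le d+j$ and surjective on all $\pi_i$, and its source is simple. The relative Hurewicz theorem gives
\[
W(F(p))\cong H_{d+j+2}\,C(Y),
\]
naturally in such $Y$.

The functor $C$ takes connective values and preserves sifted colimits. Let $C_r(Y_1,\dots,Y_r)$ be the total fibre of the cube of projections out of $C(Y_1\vee\dots\vee Y_r)$. The projections have compatible sections, so $C_r$ is a direct summand whose homology is their joint kernel. It is connective, preserves geometric realizations in each variable, and vanishes if some $Y_i$ is a point.

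A pointed connected space is the realization of a simplicial set with a single vertex. The realization of a simplicial object of $m$-connective complexes whose $0$-th term vanishes is $(m+1)$-connective. Applying this in each variable in turn shows that $C_r(Y_1,\dots,Y_r)$ is $r$-connective when all $Y_i$ are connected. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:kills}
If $Z$ is a model of $\U\otimes\T$, then every morphism of $\U$-models $f\colon P\vee P\to Z$ annihilates $W(P)$.
\end{lemma}

\begin{proof}
Let $P=F(p)$ and $\omega\in W(P)$. Homotopy classes of morphisms $f$ form the $\T$-abelian group $A=(\pi_0Z)^p\times(\pi_0Z)^p$. Define
\[
g\colon A\to\pi_{d+1}Z,\qquad g(f)=f_*\omega.
\]
This map is natural in the $\U$-model $Z$ and compatible with products. The operations of $\T$ are morphisms of $\U$-models, so $g$ is a map of $\T$-sets. It vanishes on the two axes of $A$, because the corresponding morphisms factor through $P\times P$. It therefore suffices to show that $g$ is additive.

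Consider the deviations
\[
g_r(z_1,\dots,z_r)=\sum_{I\subset\{1,\dots,r\}}(-1)^{r-|I|}\,g\Bigl(\sum_{i\in I}z_i\Bigr).
\]
They are again maps of $\T$-sets. Let $\sigma_I\colon P\to P^{\vee r}$ be the sum of the inclusions indexed by $I$, and put
\[
\omega_r=\sum_I(-1)^{r-|I|}\,W(\sigma_I)\,\omega\in W(P^{\vee r}).
\]
Each projection annihilates $\omega_r$, as the terms cancel in pairs. So $\omega_r=0$ for large $r$, by Lemma \ref{lem:poly}. For $z_i=(x_i,y_i)$, the morphism $P^{\vee r}\vee P^{\vee r}\to Z$ with components $x_i$ and $y_i$ sends $\omega_r$ to $g_r(z_1,\dots,z_r)$. Hence $g_r=0$ for large $r$.

The deviations are symmetric and satisfy
\[
g_{r+1}(z,z',z_2,\dots,z_r)=g_r(z+z',z_2,\dots,z_r)-g_r(z,z_2,\dots,z_r)-g_r(z',z_2,\dots,z_r).
\]
If $g_{r+1}=0$ and $r\ge2$, then $g_r$ is therefore a multilinear $\T$-map, and it vanishes by (1). By descending induction $g_2=0$. Since $g(0)=0$, this says that $g$ is additive.
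\end{proof}

\begin{proposition}\label{prop:step}
The theory $\U\otimes\T$ is $(d+1)$-special.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:EH} with $k=-1$. The map $\rho$ is $(-1)$-truncated, so it is an equivalence once it is surjective on $\pi_0$. Thus we must extend a given $f\colon P\vee P\to Z$ over $P\times P$, where $Z$ is a $(d+1)$-truncated model of $\U\otimes\T$.

Combine $f$ with the Segal map, and factor the result as a $d$-connected map followed by a $d$-truncated one:
\[
P\vee P\longrightarrow J\longrightarrow(P\times P)\times Z.
\]
This factorization is functorial and preserves products, so it takes place in $\U$-models. We claim that $J\to P\times P$ is an equivalence. These spaces are grouplike, so it suffices to consider homotopy groups at $0$.

The map is bijective on $\pi_i$ for $i\le d$ because $\U$ is $d$-special, and for $i\ge d+2$ because $\pi_iZ=0$. The group $\pi_{d+1}J$ is the image of $\pi_{d+1}(P\vee P)$ in $\pi_{d+1}(P\times P)\times\pi_{d+1}Z$. It projects onto the first factor, and it does so injectively by Lemma \ref{lem:kills}. This proves the claim, and $P\times P\simeq J\to Z$ is the required extension.
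\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (1), and for $j=1$ assume also that every $\T$-group is abelian. The models in sets of $\G_2$ and of $\G_1\otimes\T$ are abelian groups and $\T$-abelian groups, respectively. These theories are thus $0$-special by Lemma \ref{lem:special}. By Proposition \ref{prop:step} and induction, $\G_j\otimes\T^{\otimes n}$ is $(n+j-2)$-special whenever $n+j\ge2$. So $\Mod(\T^{\otimes n},\Spc_*^{[j,n+2j-2]})$ is semiadditive. By (F6), this proves (2) and the ``if'' part of the last assertion. Clearly (2) implies (3).

Suppose there is a nonzero multilinear $\T$-map in $r$ variables, and fix $n$. By Lemma \ref{lem:powers} there are a multilinear $\T^{\otimes n}$-map $w\colon M_1\times\dots\times M_r\to N$ and elements $x_i\in M_i$ with $w(x_1,\dots,x_r)\ne0$. Model $K(M,m)$ by the simplicial abelian group $M\otimes\tilde\Z[S^m]$, taking $S^{2r}=(S^2)^{\wedge r}$. The formula
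\[
(y_1\otimes s_1,\dots,y_r\otimes s_r)\mapsto w(y_1,\dots,y_r)\otimes(s_1\wedge\dots\wedge s_r),
\]
extended multi-additively in each degree, defines a map
\[
\kappa\colon K(M_1,2)\times\dots\times K(M_r,2)\to K(N,2r).
\]
It satisfies \eqref{eq:multi} in each degree, so it is a morphism of pointed $\T^{\otimes n}$-models. Its fibre $X$ is a model in $\Spc_*^{[2,2r-1]}$.

The elements $x_i$ define a map $x\colon(S^2)^r\to\prod_iK(M_i,2)$. The composite $\kappa x$ is essential, since it represents $w(x_1,\dots,x_r)\in H^{2r}((S^2)^r;N)$. Each $x_i$ lifts to $\pi_2X$. If $X$ were an $H$-space, multiplying these lifts would give a map $(S^2)^r\to X$. Its projection to $\prod_iK(M_i,2)$ would agree with $x$ on $H_2$, and so be homotopic to $x$. Then $\kappa x$ would be null, which is a contradiction. Hence (3) fails for $k=2r-1$, and (3) implies (1).

Finally, suppose the equivalences in the last assertion hold. They imply (3), and hence (1). The case $n=1$ shows that every $\T$-group is abelian.
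\end{proof}

By Example \ref{ex:multi}, all the equivalences of the theorem hold if $\T$ has a Taylor operation, or if $h\T$ is commutative and demanding.

\section{Open questions}

\subsection{The fundamental group}
We do not know whether the hypothesis on $\T$-groups in Theorem \ref{thm:criterion} is redundant. If all multilinear $\T$-maps vanish, the commutator pairing shows that $[G,G]=[G,[G,G]]$ for every $\T$-group $G$. Can such a theory have a nonabelian $\T$-group?

\subsection{Group completion}
For a demanding theory with a commutativity, $\Omega^\infty K$ is a product preserving localization of pointed models. For $E_\infty$-spaces, its effect on homology is described by the group completion theorem. Is there such a description in general?

\end{document}
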